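\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}

\title[Nonexistence of rotating Hartree two-solitons]{Nonexistence of uniformly rotating two-soliton solutions of the Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that large circular Kepler orbits are not realized by uniformly rotating two-soliton solutions of the three-dimensional gravitational Hartree equation, except possibly when the ratio of the two frequencies is very close to an integer. In that case we exclude all solutions that are exponentially localized on the scale of the orbit. The same holds for rigid rotations of three solitons, and of any number of solitons on a line.
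\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gravitational Hartree equation
\begin{equation}\label{hartree}
 iu_t+\Delta u-\phi_{|u|^2}u=0,\qquad \phi_{|u|^2}=-\frac1{4\pi|x|}*|u|^2,\qquad (t,x)\in\R\times\R^3,
\end{equation}
a mean-field model of self-gravitating bosons. Solutions with $H^1$ data exist for all time \cite{Caz}. The equation is invariant under Euclidean motions, Galilean boosts, phase shifts and the scaling $u\mapsto\lambda^2u(\lambda^2t,\lambda x)$.

Let $Q$ be the \emph{ground state}, the positive radial solution of $\Delta Q-\phi_{Q^2}Q=Q$ \cite{Lieb}. It decays exponentially, and $e^{it}Q$ is a \emph{soliton}. Since $\phi_{Q^2}$ has a Coulomb tail, distant solitons attract each other. To leading order, the centers of $J$ copies of $Q$ obey Newton's equations
\begin{equation}\label{newton}
 \dot\alpha_j=2\beta_j,\qquad \dot\beta_j=-\frac{\|Q\|_{L^2}^2}{4\pi}\sum_{k\ne j}\frac{\alpha_j-\alpha_k}{|\alpha_j-\alpha_k|^3}.
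\end{equation}

Escaping orbits of \eqref{newton} are realized by exact solutions of \eqref{hartree}. Krieger, Martel and Rapha\"el \cite{KMR} proved this for hyperbolic and parabolic two-body orbits, and Wu \cite{Wu1} for several classes of $J$-body orbits. See \cite{GSW,SW} for four dimensions.

Bounded orbits are expected to behave differently. In \cite[Comment 5]{KMR}, the nonexistence of solutions with trapped elliptic trajectories is singled out as an important open problem, the expectation being that dispersion destroys them. The existence question is raised again in \cite{Wu1}. Recently Wu \cite{Wu2} proved that an ellipse of size $r$ is followed for a time of order $r^2$. His proof constructs approximate elliptic two-solitons with error $O(e^{-cr})$, so any obstruction to their existence is invisible at every order in $1/r$.

We study the simplest bounded orbits. Let $\mathcal R_\theta$ be the rotation by $\theta$ about the $x_3$-axis. A \emph{relative equilibrium} of \eqref{newton} is a solution $\alpha_j(t)=\mathcal R_{\Omega t}a_j$ with $a_j\in\{x_3=0\}$ and $\sum a_j=0$. For $J=2$ these are the circular Kepler orbits. For $J=3$ they are the collinear solutions of Euler and the equilateral solutions of Lagrange. Each has a dilate with $\max|a_j|=r$, whose angular velocity $\Omega_r$ is a constant multiple of $r^{-3/2}$. The corresponding objects for \eqref{hartree} are the \emph{uniformly rotating solutions}
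\begin{equation}\label{rot}
 u(t,x)=e^{i\omega t}U(\mathcal R_{-\Omega t}x),\qquad U\in H^1(\R^3),\quad \omega,\Omega\in\R .
\end{equation}

\medskip\noindent\textbf{The main result:}

\begin{thm}\label{main}
Let $K\ge1$, and fix a relative equilibrium of \eqref{newton} with $J\ge2$ bodies, such that either $J\le3$ or the bodies are collinear. There exist $\delta>0$ and $\bar r>0$ with the following property.

Let $r>\bar r$, and let $a_1,\dots,a_J,\Omega_r$ describe the dilate of size $r$. Then \eqref{hartree} has no solution of the form \eqref{rot} such that $K^{-1}\le\Omega/\Omega_r\le K$,
\begin{equation}\label{close}
 \inf_{\gamma_1,\dots,\gamma_J}\Big\|U-\sum_{j=1}^Je^{i\gamma_j}Q(\cdot-a_j)\Big\|_{H^1}<\delta,
\end{equation}
and at least one of the following holds:
\[
 \textup{(i)}\ \ \dist(\omega/\Omega,\Z)\ge r^{-2/5};\qquad\qquad
 \textup{(ii)}\ \ \int e^{|x|/(Kr)}|U|^2\,dx\le K .
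\]
\end{thm}

To our knowledge, this is the first nonexistence result for the problem of \cite{KMR} that allows the solitons to deform.

\begin{rmk}
The neighborhood \eqref{close} does not shrink with $r$, and no symmetry or phase relation is imposed. It contains the Galilean factors of the solitons and the tidal corrections of \cite{KMR,Wu2}. Taking all solitons of the same scale is no restriction, since each soliton in \eqref{rot} must have frequency close to $\omega$.
\end{rmk}

\begin{rmk}
Condition (i) involves only the two frequencies, and the ratios it leaves out form a set of density zero. In particular, there is no continuous family of solutions \eqref{rot} that follows the circular Kepler orbits as $r\to\infty$, since along such a family $\omega/\Omega$ would pass through half-integers.
\end{rmk}

\begin{rmk}
Theorem \ref{main} does not settle the problem of \cite{KMR} in full. We do not treat eccentric orbits, or solutions with further frequencies such as binaries of unequal masses. We also do not exclude solutions for which both (i) and (ii) fail. Heuristically, these would be surrounded by a distant resonant ring of matter.
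\end{rmk}

The angular Fourier mode $m$ of \eqref{rot} oscillates in the continuous spectrum once $m>\omega/\Omega\sim r^{3/2}$. We must show that such very high modes radiate. We do this without computing the radiation. Regard $z=x_1+ix_2$ and $\zeta=x_1-ix_2$ as independent complex variables. A soliton at $(r,0,0)$ carries the Galilean factor $e^{\Omega r(z-\zeta)/4}$, which grows exponentially in $z$ along a complex line $\zeta=\mathrm{const}$. The absence of radiation forbids this growth.

The proof has three ingredients. In Section \ref{sec2} we show that (i) implies an estimate of type (ii). In Section \ref{sec3}, a Carleman estimate turns (ii) into sharp bounds for the angular modes, which show that $U$ does not grow along one ray of the complex line. In Section \ref{sec4} we continue $U$ to a wide sector of that line by solving a wave--Klein--Gordon system, and show that it is bounded by the Galilean factor there. In Section \ref{sec5} we combine the two bounds by a Phragm\'en--Lindel\"of argument. It makes $U$ so small near the outermost soliton that unique continuation is violated.

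The principle that oscillating states leak through the continuous spectrum is developed in \cite{Sig,SoW}. Exponentially small leakage is known from breathers \cite{SK,GGSZ}, where the conclusion rests on the nonvanishing of a Stokes constant. No such condition appears here. We borrow the weighted virial argument of Froese and Herbst \cite{FH}, and Lewy's idea of continuing solutions of elliptic equations by hyperbolic ones \cite{Lew}. The weight in Section \ref{sec4} is in the spirit of Alinhac's ghost weight \cite{Ali}.

\section{Decay of rotating solutions}\label{sec2}

From now on we suppose that a solution as in Theorem \ref{main} exists, with $\delta$ small and $r$ large. Constants depend only on $K$ and the relative equilibrium, and $o(1)$ refers to $r\to\infty$. A quantity is \emph{negligible} if it is $O(r^{-n})$ for every $n$. We write $\|\cdot\|$ for the $L^2$ norm, $s=|x|$, $(\rho,\theta,x_3)$ for cylindrical coordinates, and $L=-i\partial_\theta$.

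With $\Phi=-\phi_{|U|^2}>0$, the profile solves
\begin{equation}\label{prof}
 -\Delta U+\omega U-\Omega LU=\Phi U,\qquad -\Delta\Phi=|U|^2 .
\end{equation}
Pairing with $Q(\cdot-a_1)$ gives $\omega=1+O(\delta)+o(1)$. We rescale so that $\omega=1$, which changes $r$ and $\Omega$ by factors close to one. After a relabeling, a rotation and a reflection, we have the following, where $D(x)=\min_j|x-a_j|$.
\begin{itemize}
\item[(H1)] $h:=1/\Omega\sim r^{3/2}$. The $a_j$ lie in the disc $\{x_3=0,\ s\le r\}$, and $a_1=(r,0,0)$. All $a_j-a_1$ lie in a closed planar angle $\mathcal C$ of opening $\pi/3$ that contains $-a_1$.
\item[(H2)] $\|U\|_{H^1}\lesssim1$, $\|U\|_{L^2(B(a_1,1))}\gtrsim1$ and $\|U\|_{L^2(s\ge2r)}\lesssim\delta$. Also $\Phi\lesssim1$, and $\Phi\le\frac12$ where $D\ge C$.
\end{itemize}
The bounds on $\Phi$ follow from \eqref{close} and Hardy's inequality. Nothing else about $Q$ or \eqref{newton} will be used.

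Let $f_m$ be the component of $f$ in the eigenspace $L=m$. We call it a \emph{mode}. Then $|f_m|$ is axisymmetric, $\|\nabla f_m\|\ge|m|\,\|f_m/\rho\|$, and
\begin{equation}\label{modes}
 -\Delta U_m-E_mU_m=(\Phi U)_m,\qquad E_m=\Omega m-1 .
\end{equation}
Conditions (i) and (ii) imply, respectively,
\[
 \textup{(N)}\ \ |E_m|\gtrsim r^{-1.9}\ \text{ for all }m;\qquad\qquad
 \textup{(L)}\ \ \int e^{cs/r}|U|^2\lesssim1 .
\]
By elliptic regularity $U$ and $\Phi$ are real analytic \cite{Mor}. Interior estimates give
\begin{equation}\label{local}
 |\partial^\gamma U(x)|\lesssim_\gamma r^{C_\gamma}\|U\|_{L^2(B(x,1))}\qquad(s\le r^3).
\end{equation}
The power of $r$ is not needed for $s\le h$, where the coefficients of \eqref{prof} are bounded.

\begin{lem}\label{near}
For $s\le h/2$ we have $|\partial^\gamma U|\lesssim_\gamma e^{-D/3}$.
\end{lem}

\begin{proof}
With $A=\frac\Omega2(-x_2,x_1,0)$ we have $-\Delta-\Omega L=(-i\nabla-A)^2-|A|^2$. Kato's inequality gives $\Delta|U|\ge(1-|A|^2-\Phi)|U|\ge\frac14|U|$ on $\{D>C,\ s<h\}$. By the maximum principle,
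\[
 |U|\lesssim\sum_je^{-|x-a_j|/2}+\frac{h\sinh(s/2)}{s\sinh(h/2)} .
\]
This and the interior estimates prove the claim.
\end{proof}

\begin{prop}\label{NL}
\textup{(N)} implies \textup{(L)}.
\end{prop}

\begin{proof}
Let $\|f\|_*^2=\|\nabla f\|^2+\sum_m|E_m|\|f_m\|^2$. We show in Appendix \ref{app} that, for $f$ supported in $\{s\ge h/4\}$,
\begin{equation}\label{hardy}
 \sup_y\int\frac{|f|^2}{|x-y|}\lesssim\|f\|_*^2,\qquad \int(s^{-1}+r^{-2})|f|^2=o(1)\|f\|_*^2 .
\end{equation}
Splitting the density at radius $h/8$ and using (H2), we obtain
\begin{equation}\label{smallpot}
 \int\Phi|f|^2\lesssim(\delta^2+o(1))\|f\|_*^2 .
\end{equation}
Let $g$ be a bounded Lipschitz radial function supported in $\{s\ge h/4\}$, and $f=gU$. Pairing \eqref{modes} with $g^2U_m$ gives
\[
 E_m\|f_m\|^2=\|\nabla f_m\|^2-\|U_m\nabla g\|^2-\Re\langle\Phi f,f_m\rangle .
\]
Multiply by $\operatorname{sgn}E_m$ and sum. This shows first that $\|f\|_*<\infty$. Applying \eqref{smallpot} to $f$ and to $\sum(\operatorname{sgn}E_m)f_m$, we then get
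\begin{equation}\label{energy}
 \|f\|_*^2\lesssim\|\nabla f\|^2+\|U\nabla g\|^2 .
\end{equation}
Let $\chi$ be a smooth radial cutoff that increases from $0$ to $1$ on $[h/4,h/3]$. By Lemma \ref{near}, all terms below that are supported in this shell are negligible.

\medskip\noindent\textbf{Step 1:} polynomial decay. Take $g=\chi s^2/(1+\epsilon s^2)$ with $0<\epsilon\le h^{-2}$, and let $a$ be radial with $\nabla a=xg^2$. Since $|u(t)|^2$ only rotates, the virial identity for \eqref{hartree} reads
\[
 4\int\nabla^2a(\nabla U,\nabla\overline U)=\int\Delta^2a\,|U|^2+\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{4\pi|x-y|^3}|U(x)|^2|U(y)|^2 .
\]
It is justified by truncating $\nabla a$ at infinity, because $\nabla^2a$ is bounded and $U\in H^1$. We have $\nabla^2a\ge g^2I$. Off the shell, $|\nabla^2a|+s^2|\Delta^2a|\lesssim g^2$ and $s|\nabla g|\lesssim g$, uniformly in $\epsilon$. Since $g$ is increasing,
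\[
 \|\nabla f\|^2+\|U\nabla g\|^2\lesssim\int(\Phi+s^{-2})|f|^2+\text{negligible}.
\]
By \eqref{hardy}--\eqref{energy}, $\|f\|_*$ is negligible, and by (N) so is $\|f\|_{H^1}$. Letting $\epsilon\to0$, we find that $\chi s^2U$ is negligible in $H^1$. Together with Lemma \ref{near} and Hardy's inequality, this gives
\begin{equation}\label{gradphi}
 |\nabla\Phi|\lesssim s^{-2}\qquad(s\ge h/4).
\end{equation}

\medskip\noindent\textbf{Step 2:} exponential decay. Now take $g=\chi e^\varphi$ with $\varphi=s/(r(1+\epsilon s))$, and put $\mathcal D=x\cdot\nabla+\frac32$. Up to a negligible term supported in the shell,
\[
 \Big(-\Delta+\frac{2\varphi'}s\mathcal D+V-(\Omega L-1)\Big)f=0,\qquad V=s\Big(\frac{\varphi'}s\Big)'-\varphi'^2-\Phi .
\]
Pair this with $\mathcal Df$, which is in $L^2$ by Step 1. The operator $\mathcal D$ is skew and commutes with $L$, and $\varphi'\ge0$. Hence, by \eqref{gradphi},
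\[
 \|\nabla f\|^2\le\frac12\int(x\cdot\nabla V)|f|^2+\text{negligible}\lesssim\int(r^{-2}+s^{-1})|f|^2+\text{negligible}.
\]
By \eqref{hardy} and \eqref{energy}, $\|f\|$ is negligible, uniformly in $\epsilon$. Letting $\epsilon\to0$ and using Lemma \ref{near} for $s\le h/3$, we obtain $\int e^{2s/r}|U|^2\lesssim1$.
\end{proof}

We assume (L) in the rest of the paper, and fix the scales
\begin{equation}\label{scales}
 d=\log^2r,\qquad Z=r^{1.3},\qquad N=r^{1.8},\qquad S=r^{2.15},\qquad R=r^{2.85}.
\end{equation}
Lemma \ref{near}, (L) and \eqref{local} have two consequences.
\begin{itemize}
\item[(D1)] For fixed $c>0$, the mass of $U$ in $\{D\ge cd\}$ is negligible. So is each $|\partial^\gamma U|$ on $\{D\ge cd,\ s\le r^3\}$.
\item[(D2)] The mass of $U$ in $\{s\ge R\}$, and each $|\partial^\gamma U|$ on $\{R\le s\le4R\}$, remain negligible after multiplication by $e^{2N\log r}$.
\end{itemize}

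\section{Estimates for the angular modes}\label{sec3}

In this section we show that the mode $U_m$ decays essentially like $(r/s)^{|m|}$. An outgoing wave would decay more slowly when $E_m>0$. Define
\[
 \psi(s)=\log\frac s{r+d}-\frac9{10}\log\frac{S+s}{S+r+d},\qquad
 \vartheta(s)=s\psi'(s)=1-\frac9{10}\,\frac s{S+s}\in\Big(\frac1{10},1\Big).
\]

\begin{prop}\label{modeprop}
If $|m|\le N$ and $2r\le s\le R$, then $|U_m(x)|\le e^{-|m|\psi(s)}$.
\end{prop}

Let $M=\|U\|^2/4\pi$, $\tau_m=\min(|m|,N)$, and
\[
 P_m=e^{\tau_m\psi}\Big(-\Delta-\frac Ms-E_m\Big)e^{-\tau_m\psi},\qquad
 \Gamma(s)=\begin{cases}\min\{1,\ r^{1/2}/(s-r)\},&r<s\le3r,\\ h^{3/2}s^{-3/2}(S+s)^{-1/2},&s>3r.\end{cases}
\]
Note that $r^{-4}\le\Gamma\le1$ for $r<s\le2R$. The following Carleman estimate holds on both sides of the threshold $E_m=0$.

\begin{lem}\label{carl}
Let $f$ be a smooth function of mode $m$ supported in $\{r+d\le s\le2R\}$. Then, uniformly in $m$,
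\[
 \|\Gamma f\|\lesssim\|P_mf\|,\qquad \|f\|_{H^1}\le r^C\|P_mf\| .
\]
\end{lem}

\begin{proof}
Write $\tau=\tau_m$ and $\varphi=\tau\psi$. Expand $sf$ in spherical harmonics, whose degrees satisfy $\ell\ge|m|\ge\tau$. On a radial coefficient $g$, the operator $P_m$ acts as $A+B$, where
\[
 A=-\partial_s^2+V,\quad B=2\varphi'\partial_s+\varphi'',\quad
 V=\frac{\ell(\ell+1)-\tau^2}{s^2}+\tau^2\frac{1-\vartheta^2}{s^2}-\frac Ms-E_m .
\]
Here $A$ is symmetric and $B$ is skew. If $m\le h/2$, then $V\ge\frac14$, so $\Re\langle(A+B)g,g\rangle\ge\frac14\|g\|^2$. This gives the first estimate.

Let $m>h/2$, so that $\tau\ge h/2$. We use
\[
 \|(A+B)g\|^2\ge\|Bg\|^2+\langle[A,B]g,g\rangle
 =\|Bg\|^2+\int4\varphi''|g'|^2-(\varphi''''+2\varphi'V')|g|^2 .
\]
We have $(1-\vartheta^2)/s^2=\frac9{10}(1+\vartheta)/(s(S+s))$, and $\vartheta$ decreases. Since $S+2R=o(h^2)$,
\[
 -V'\ge\frac9{10}\,\frac{\tau^2}{s^2(S+s)}-\frac M{s^2}\gtrsim\frac{\tau^2}{s^2(S+s)} .
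\]
Also $\varphi'\sim\tau/s$ and $|\varphi^{(k)}|\lesssim\tau s^{-k}$. Thus $\|Bg\|^2\ge c\tau^2\|g'/s\|^2-C\tau^2\|g/s^2\|^2$. All negative terms can be absorbed, because $\tau\gg1$ and $\tau s\gg S+s$. We obtain
\[
 \|(A+B)g\|^2\gtrsim h^2\int\frac{|g'|^2}{s^2}+h^3\int\frac{|g|^2}{s^3(S+s)} .
\]
Hardy's inequality on $[r,3r]$ now gives the first estimate.

For the second, use
\[
 \|\nabla f\|^2=\Re\langle P_mf,f\rangle+\int\Big(\varphi'^2+\frac Ms+E_m\Big)|f|^2,
\]
together with $|m|\,\|f\|\le2R\|\nabla f\|$ and $\Gamma\ge r^{-4}$.
\end{proof}

Next we bound the coupling between modes. For $\nu\ge0$ put
\[
 \widetilde w_m=e^{\tau_m(\psi-\nu)_+},\qquad w_m=\langle m/N\rangle\widetilde w_m,\qquad
 X_\nu^2=\sum_m\|w_m\chi_0U_m\|_{H^1}^2 .
\]
Here $\chi_0$ is a smooth radial cutoff, equal to one on $[r+d/2,3R]$ and supported in $[r+d/4,4R]$. The sum is finite because $U$ is smooth. The weights satisfy
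\begin{equation}\label{sub}
 w_{m\pm n}\lesssim w_m\widetilde w_n+\widetilde w_mw_n\lesssim w_mw_n .
\end{equation}

\begin{lem}\label{pot}
For $r+d\le s\le2R$ we have, uniformly in $\nu$,
\[
 \sum_nw_n\,\big|(\Phi-M/s)_n\big|\lesssim d^{-1/2}\,\Gamma+r^4X_\nu^2 .
\]
\end{lem}

\begin{proof}
Let primes denote the coordinates of $y$. Write
\[
 |x-y|^2=2\rho\rho'(\cosh\eta-\cos(\theta-\theta')),\qquad |x-y|^{-1}=\sum_nG_ne^{in(\theta-\theta')} .
\]
Shifting the contour in $\theta$ gives
\[
 G_n=\frac1{\pi\sqrt{2\rho\rho'}}\int_\eta^\infty\frac{e^{-|n|\lambda}\,d\lambda}{\sqrt{\cosh\lambda-\cosh\eta}} .
\]
For every real $\lambda$ we have $\rho\rho'\cosh\lambda+x_3y_3\le ss'\cosh\lambda$. In particular $\eta\ge|\log(s/s')|$. Therefore
\begin{gather}
 0\le G_n\le e^{-|n||\log(s/s')|}G_0,\label{G1}\\
 \sum_nG_ne^{|n|\lambda}\le2\big[(s-s'e^\lambda)(s-s'e^{-\lambda})\big]^{-1/2}\quad\text{if }0\le\lambda<\log(s/s').\label{G2}
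\end{gather}
We split the density $|U|^2$ into three parts.

\emph{The part in $s'\le r+d/2$.} By (D1), its mass is $4\pi M$ up to a negligible error. We have $w_n\lesssim e^{|n|\lambda}$ with $\lambda=\psi(s)+1/N$, and
\[
 \frac{s'e^\lambda}s\le\Big(1-\frac d{3r}\Big)\Big(\frac{S+r+d}{S+s}\Big)^{9/10}.
\]
We use \eqref{G2} for $s\le10S$. For larger $s$ we use \eqref{G1} and $|G_0-1/s|\lesssim r/s^2$. The contribution of this part, including the term $M/s$, is bounded by a constant times
\[
 \begin{cases}
 (d(s-r))^{-1/2}\lesssim d^{-1/2}\Gamma,&s\le3r,\\
 S^{1/2}s^{-3/2}\lesssim Sh^{-3/2}\Gamma\lesssim r^{-0.1}\Gamma,&3r<s\le10S,\\
 S^{0.9}s^{-1.9}\lesssim S^{0.9}R^{0.1}h^{-3/2}\Gamma\lesssim r^{-0.03}\Gamma,&10S<s\le2R.
 \end{cases}
\]

\emph{The part in $r+d/2<s'\le3R$.} Since $s\psi'\le1$, \eqref{G1} gives $w_n(x)G_n\le w_n(y)G_0$. By \eqref{sub} and Hardy's inequality, this part contributes at most
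\[
 C\sum_{m,m'}\int\frac{|w_m\chi_0U_m|\,|\widetilde w_{m'}\chi_0U_{m'}|}{|x-y|}\,dy
 \lesssim\sum_m\|w_m\chi_0U_m\|\sum_{m'}\|\widetilde w_{m'}\chi_0U_{m'}\|_{H^1}.
\]
By Cauchy--Schwarz, the two sums are $O(RX_\nu)$ and $O(N^{1/2}X_\nu)$. Their product is $O(r^4X_\nu^2)$.

\emph{The part in $s'>3R$.} Here $G_n\lesssim(2/3)^{|n|}$, while $w_n\le\langle n\rangle e^{2N\log r}$. This contribution is negligible by (D2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{modeprop}]
We show that $X_\nu$ is negligible, uniformly in $\nu\ge0$. For $\nu\ge\psi(R)$ this follows from (D1) and (D2). We decrease $\nu$ in steps of at most $1/N$, each of which increases $X_\nu$ by a factor $O(r)$ at most. So it suffices to prove that $X_\nu$ is negligible whenever $X_\nu\le r^{-8}$.

Define $s_\nu$ by $\psi(s_\nu)=\nu$. Let $\chi$ be a radial cutoff supported in $[s_\nu,2R]$ and equal to one on $[s_\nu+1/r,R]$, with derivatives bounded by powers of $r$. For $s\le s_\nu+1/r$ we have $w_m\lesssim\langle m\rangle$. By (D1) and (D2), the regions where $\chi\ne1$ contribute negligibly to $X_\nu$ and to the commutator below.

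On the support of $\chi$, the weight $w_m$ is a constant multiple of $e^{\tau_m\psi}$. Hence $f_m=w_m\chi U_m$ satisfies
\[
 P_mf_m=w_m\big((\Phi-M/s)\chi U\big)_m+w_m[-\Delta,\chi]U_m .
\]
At each point we apply Young's inequality in $m$, using \eqref{sub} and Lemma \ref{pot}. This gives
\[
 \sum_m\|P_mf_m\|^2\le o(1)\sum_m\|\Gamma f_m\|^2+\text{negligible}.
\]
By Lemma \ref{carl}, $\sum\|P_mf_m\|^2$ and $\sum\|f_m\|_{H^1}^2$ are negligible. Hence so is $X_\nu$.

Finally take $\nu=0$ and $|m|\le N$. The operator $P_m+\Delta$ has order one and polynomially bounded coefficients. So $\Delta f_m$ is negligible in $L^2$, and $\|f_m\|_{L^\infty}\le1$.
\end{proof}

\section{Holomorphic continuation}\label{sec4}

We now treat $z=x_1+ix_2$ and $\zeta=x_1-ix_2$ as independent complex variables, and keep $x_3$ real. Then $\Delta=4\partial_z\partial_\zeta+\partial_3^2$ and $L=z\partial_z-\zeta\partial_\zeta$. The real space is $\{\zeta=\bar z\}$, and we identify the $a_j$ with complex numbers.

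Fix a small constant $c_1\in(0,1)$. Let $b,p\in\C$, with $p=|p|e^{i\phi}$. We call the point $(z,\zeta,x_3)=(b+p,\bar b,b_3)$ \emph{admissible} if
\begin{gather*}
 |p|<Z,\qquad |b|(|b|+|p|)<2rZ,\qquad |b_3|<r,\\
 \min_j|b+\xi e^{i\phi}-a_j|>c_1(d+\xi)\quad\text{for }0\le\xi\le|p|.
\end{gather*}
The admissible points form an open set, which is preserved when $p$ shrinks toward $0$.

\begin{prop}\label{cont}
The function $U$ extends to the admissible set, holomorphically in $(z,\zeta)$, and
\[
 \big|U(b+p,\bar b,b_3)\big|\le\big|e^{\Omega\bar bp/4}\big| .
\]
\end{prop}

\begin{proof}
\textbf{Step 1:} the hyperbolic system. Near the real space, let $\widetilde U$ be the holomorphic extension of $\overline U$. Put
\[
 U=e^\kappa W,\qquad \widetilde U=e^{-\kappa}\widetilde W,\qquad
 \kappa=\tfrac\Omega4\big[\bar b(z-b)-b(\zeta-\bar b)+(z-b)(\zeta-\bar b)\big].
\]
Since $\partial_z\kappa=\Omega\zeta/4$ and $\partial_\zeta\kappa=\Omega(z-2b)/4$, the first equation in \eqref{prof} becomes
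\[
 (-\Delta+1)W=2\Omega(z-b)\partial_zW+\big(\Phi+\Omega+\tfrac14\Omega^2z\zeta\big)W .
\]
The function $\widetilde W$ solves the same equation with $\Omega$ replaced by $-\Omega$, and $-\Delta\Phi=W\widetilde W$.

Restrict to the slice
\[
 z=b+\xi_+e^{i\phi},\qquad\zeta=\bar b+\xi_-e^{-i\phi},\qquad\xi_\pm=\xi\pm t,\qquad(t,\xi,x_3)\in\R^3 .
\]
Here $t$ is an imaginary space coordinate, and $\{t=0\}$ is a real vertical plane. On the slice, $-\Delta$ becomes $\Box=\partial_t^2-\partial_\xi^2-\partial_3^2$. Also $(z-b)\partial_z=\xi_+\partial_+$, where $\partial_\pm=\frac12(\partial_\xi\pm\partial_t)$. Our point is $(t,\xi,x_3)=(T,T,b_3)$ with $T=|p|/2$, and $\kappa=\Omega\bar bp/4$ there.

We work in the truncated cone
\[
 \mathcal K=\{0\le t\le T,\ |(\xi-T,x_3-b_3)|\le T+1-t\},
\]
in which $-1\le\xi_\pm\le Z+1$. Its base is a real disc contained in $\{s\le h/2\}$, on which $D\ge c_1(d+\xi)-2$.

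Write $\Phi=\Phi^0+\Phi^1$, where $\Phi^0$ is generated by the density in $\{D\le c_1d/2\}$. We continue $\Phi^0$ through its kernel. Let $y$ be a point of this set, at signed distance $n$ from the vertical plane. Let $\varrho$ be the distance from its projection to the point $(\xi,x_3)$ of that plane. For a suitable orientation, the complex squared distance is
\[
 (x-y)^2=\big(n+i(t-\varrho)\big)\big(n+i(t+\varrho)\big).
\]
The modulus of the first factor is the distance from $y$ to a circle in the base of $\mathcal K$, so it is $\gtrsim d$. The second has modulus at least $(n^2+\varrho^2)^{1/2}\gtrsim d+\xi\gtrsim d+\xi_+$. Thus $\Phi^0$ extends to $\mathcal K$, with $\Box\Phi^0=0$ and polynomially bounded derivatives, and $|\Phi^0|^2\lesssim1/(d(d+\xi_+))$.

We therefore solve, in $\mathcal K$, the semilinear system
\begin{equation}\label{wkg}
 \begin{aligned}
 (\Box+1)W&=2\Omega\xi_+\partial_+W+\mathcal Q_+W+\Phi^1W,\\
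 (\Box+1)\widetilde W&=-2\Omega\xi_+\partial_+\widetilde W+\mathcal Q_-\widetilde W+\Phi^1\widetilde W,\\
 \Box\Phi^1&=W\widetilde W,
 \end{aligned}
\end{equation}
where $\mathcal Q_\pm=\Phi^0\pm\Omega+\frac14\Omega^2z\zeta$. The Cauchy data are those of the local holomorphic extensions. Admissibility gives $|z\zeta|\lesssim rZ+Z|\xi_-|$, so by \eqref{scales}
\begin{equation}\label{Q}
 |\mathcal Q_\pm|^2\lesssim\frac1{d(d+\xi_+)}+\frac1Z+r^{-2.1}|\xi_-| .
\end{equation}

\medskip\noindent\textbf{Step 2:} the energy estimate. With a large constant $C_1$, define
\[
 \mu=\frac{c_1}4\xi_--\Omega\xi_+\xi_--C_1\Big(\frac{\xi_+}Z+\frac1d\log\frac{d+\xi_+}d\Big).
\]
Since $\Omega Z=o(1)$ and $\log Z=o(d)$, in $\mathcal K$ we have
\[
 \mu\ge-C,\qquad\partial_-\mu\ge c_1/8,\qquad-\partial_+\mu\ge cC_1\cdot(\text{right side of \eqref{Q}}).
\]
For any smooth $Y$,
\begin{align*}
 2e^\mu\Re\big[(\Box+1)Y\,\overline{\partial_+Y}\big]
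 ={}&-4\partial_-\big(e^\mu|\partial_+Y|^2\big)+\partial_+\big(e^\mu(|\partial_3Y|^2+|Y|^2)\big)\\
 &-2\partial_3\Re\big(e^\mu\partial_3Y\,\overline{\partial_+Y}\big)\\
 &+4(\partial_-\mu)e^\mu|\partial_+Y|^2-(\partial_+\mu)e^\mu(|\partial_3Y|^2+|Y|^2).
\end{align*}
The multiplier $\partial_+$ is null and future directed, so the flux through the lateral boundary of $\mathcal K$ has the favorable sign.

Suppose $(\Box+1)Y=\pm2\Omega\xi_+\partial_+Y+\mathcal QY+F$, where $\mathcal Q$ obeys \eqref{Q}. The last line of the identity absorbs the terms $\Omega\xi_+|\partial_+Y|^2$ and $|\mathcal Q||Y||\partial_+Y|$. Writing $\mathcal K_t$ for the slices of $\mathcal K$, we obtain
\begin{equation}\label{lin}
 \int_{\mathcal K_t}e^\mu|Y|^2\lesssim\int_{\mathcal K_0}e^\mu(|Y|^2+|\partial Y|^2)+\int_0^t\!\!\int_{\mathcal K_{t'}}e^\mu|F|^2 .
\end{equation}

Let $\mathcal E$ and $\mathcal F$ be the suprema, up to a given time, of
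\[
 \sum_{|\gamma|\le3}\big\|e^{\mu/2}\partial^\gamma(W,\widetilde W)\big\|_{L^2(\mathcal K_t)}
 \qquad\text{and}\qquad
 \sum_{|\gamma|\le3}\|\partial^\gamma\Phi^1\|_{L^2(\mathcal K_t)},
\]
where $\partial=(\partial_+,\partial_-,\partial_3)$. On the base, $|e^{\pm\kappa}|\le e^{\Omega\xi^2/4}$. Lemma \ref{near} then shows that the weighted data of $W$ and $\widetilde W$ are negligible, with all their derivatives. The same holds for the data of $\Phi^1$ by (D1).

Apply \eqref{lin} to $\partial^\gamma W$ and $\partial^\gamma\widetilde W$, by induction on $|\gamma|$. Commuting $\partial^\gamma$ with $\Omega\xi_+\partial_+$ adds $O(\Omega)$ to $\mathcal Q$, which preserves \eqref{Q}. Commuting with $\mathcal Q_\pm$ gives terms of lower order with polynomially bounded coefficients. We put $\Phi^1W$ into $F$ and use $H^2\subset L^\infty$ on the slices, which are discs of radius at least one. For $\Phi^1$ we use the ordinary energy estimate. The result is
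\[
 \mathcal E\le r^C(\text{negligible}+\mathcal E\mathcal F),\qquad\mathcal F\le r^C(\text{negligible}+\mathcal E^2).
\]
By continuity, the solution of \eqref{wkg} exists in all of $\mathcal K$, and $\mathcal E,\mathcal F$ are negligible. In particular $|W|\le1$. We define $U$ at our point as $e^\kappa W$, which gives the stated bound.

\medskip\noindent\textbf{Step 3:} holomorphy. For $T>0$, rescale the cone to a fixed size. The principal part of the system is then fixed. Its other coefficients, and its data in Sobolev spaces, depend real analytically on $(b,b_3,\phi,T)$, because $U$ and $\Phi$ are analytic near the base. The nonlinearity is polynomial, so by the analytic implicit function theorem the value at the tip is real analytic in these parameters. (This device is taken from \cite{Ang}.)

For small $T$, uniqueness shows that this value agrees with the local holomorphic extension of $U$. The Cauchy--Riemann equations in $(z,\zeta)$ thus hold for small $T$. By analyticity they hold for all admissible $T$.
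\end{proof}

\section{Proof of the main theorem}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{NL} we may assume (L). Fix a small constant $\epsilon>0$, and let $(b,b_3)\in\C\times\R$ satisfy
\begin{equation}\label{ball}
 |b-(r+3d)|\le\epsilon d,\qquad|b_3|\le\epsilon d .
\end{equation}
We study the function of one complex variable
\[
 g(p)=e^{-\Omega\bar bp/4}\,U(b+p,\bar b,b_3).
\]

\medskip\noindent\textbf{Step 1:} $g$ is bounded on a wide sector. Since $\pi/0.61<5\pi/3$, there is an open sector $\Sigma$ of opening $\pi/0.61$ whose directions stay a fixed angle away from $\mathcal C$. We take it symmetric about the bisector of $-\mathcal C$. Then it contains $\{\Re p\ge0\}\setminus\{0\}$ with a fixed angular margin.

By (H1), the vector $a_j-a_1-3d$ lies in $\mathcal C$ and has length at least $3d$. So for $e^{i\phi}\in\Sigma$ and $\xi\ge0$,
\[
 |b+\xi e^{i\phi}-a_j|\ge c(\xi+3d)-\epsilon d .
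\]
If $\epsilon$ and $c_1$ are small, all $p\in\Sigma$ with $|p|<Z$ therefore give admissible points. So do all $p$ with $|p|\le d$. By Proposition \ref{cont}, $g$ is holomorphic and $|g|\le1$ on the union of these two sets.

\medskip\noindent\textbf{Step 2:} $g$ is exponentially small on a segment. Let $p=\lambda b/|b|$ with $Z/4\le\lambda\le Z/2$, and put $\rho^2=|b|(|b|+\lambda)$. Then $\rho\sim r^{1.15}$.

The points $(\rho^2/\zeta,\zeta,b_3)$ with $r+d\le|\zeta|\le\rho$ are admissible, because their segments point radially away from the disc containing the $a_j$. Proposition \ref{cont} gives $|U|\le e^{\Omega\rho^2/4}$ at these points. For $|\zeta|=\rho$ they are real, so the Laurent series in this annulus is
\[
 U(\rho^2/\zeta,\zeta,b_3)=\sum_mu_m(\rho/\zeta)^m,\qquad u_m=U_m(\rho,0,b_3).
\]
We evaluate it at $\zeta=\bar b$, where $\rho^2/\zeta=b+p$.

The terms with $m<0$ sum to $O(1)$. For $0\le m\le N$ we use Proposition \ref{modeprop}. Since $r\rho/S=O(1)$,
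\[
 e^{\psi(\rho)}\ge\frac\rho{r+d}\cdot\frac S{S+\rho}\ge\frac\rho{|b|},
\]
so each of these terms has modulus at most one. For $m>N$, Cauchy's estimate on $|\zeta|=r+d$ gives
\[
 |u_m|(\rho/|b|)^m\le e^{\Omega\rho^2/4}e^{-md/r}.
\]
These terms sum to $O(1)$, because $\Omega\rho^2\lesssim r^{0.8}$ and $Nd/r=r^{0.8}d$.

Hence $|U(b+p,\bar b,b_3)|\lesssim N$. The Galilean factor has size $e^{\Omega|b|\lambda/4}$, so
\begin{equation}\label{gain}
 |g(\lambda b/|b|)|\le\exp(-cr^{0.8}),\qquad Z/4\le\lambda\le Z/2 .
\end{equation}

\medskip\noindent\textbf{Step 3:} propagation to real points. A branch of $p\mapsto(p/Z)^{0.61}$ maps $\Sigma\cap\{|p|<Z\}$ onto a half-disc. The segment in \eqref{gain} becomes a slit of fixed length at a fixed distance from the boundary. By Hopf's lemma, the harmonic measure of the segment is $\gtrsim(d/Z)^{0.61}$ at points with $|p|=d$ and $\Re p\ge0$. Since $\log|g|$ is subharmonic and nonpositive, at these points
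\[
 \log|g(p)|\le-cr^{0.8}Z^{-0.61}=-cr^{0.007}.
\]
The mean value inequality on $|p|=d$ gives the same bound at $p=0$, with half the constant. Now $g(0)$ is the value of $U$ at the real point $(b,b_3)$. By \eqref{ball},
\begin{equation}\label{tiny}
 |U|\le\exp(-cr^{0.007})\quad\text{on }B(x_0,\epsilon d),\qquad x_0=(r+3d,0,0).
\end{equation}

\medskip\noindent\textbf{Step 4:} unique continuation. Let $v(y)=U(x_0+dy)$. For $|y|\le6$, \eqref{prof} gives
\[
 |\Delta v|\lesssim d^2|v|+d|\nabla v| .
\]
We use the classical Carleman estimate \cite[Chapter 28]{Hor}. If $\varphi=e^{-A|y|}$ with $A$ large, then for all large $\tau$ and $f\in C_c^\infty(\epsilon/4<|y|<6)$,
\[
 \tau^3\|e^{\tau\varphi}f\|^2+\tau\|e^{\tau\varphi}\nabla f\|^2\lesssim\|e^{\tau\varphi}\Delta f\|^2 .
\]
Take $\tau=d^3$, and let $f$ be $v$ times a cutoff equal to one on $\epsilon/2\le|y|\le5$. The lower order terms are absorbed. The inner commutator is controlled by \eqref{tiny} and interior estimates. On the outer one, the weight is smaller by a factor $e^{-c\tau}$ than on $\{|y|\le4\}$. The ball $B(a_1,1)$ corresponds to a subset of $\{2\le|y|\le4\}$, so
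\[
 \|U\|_{L^2(B(a_1,1))}\lesssim d^C\big(e^{Cd^3-cr^{0.007}}+e^{-cd^3}\big).
\]
Since $d=\log^2r$, the right side tends to zero as $r\to\infty$. This contradicts (H2).
\end{proof}

\appendix

\section{Hardy-type inequalities in the rotating frame}\label{app}

We prove \eqref{hardy} under assumption (N). Recall that $E_m=(m-h)/h$.

For the second inequality, note that $r^{-2}=o(|E_m|)$. If $|m-h|\ge h/2$, then $s^{-1}\le4/h=o(|E_m|)$ on the support of $f$. For the other modes,
\[
 \frac1s\lesssim\frac1{h|E_m|^{1/2}}\Big(\frac{m^2}{\rho^2}+|E_m|\Big),\qquad h|E_m|^{1/2}\gtrsim r^{0.55}.
\]
Summing over $m$ proves the second inequality.

For the first, the region $|x-y|\le1$ contributes at most $4\|\nabla f\|^2$ by Hardy's inequality. In the remaining region, the modes with $|m-h|\ge h/2$ are controlled by their $L^2$ norm, since $|E_m|\ge\frac12$.

Split the other modes into dyadic blocks $f^k$ with $1\le k\lesssim h$. Here $|m-h|\sim k$ for $k\ge2$, and $|m-h|\le1$ for $k=1$. On a circle of radius $\rho$ about the axis we have $|x-y|\gtrsim\rho|\theta-\theta'|$, where $\theta'$ is the angle of $y$ and $|\theta-\theta'|\le\pi$. The inequalities of H\"older and Bernstein give
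\[
 \int\frac{|f^k|^2}{\langle x-y\rangle}\,d\theta
 \le\big\|\langle x-y\rangle^{-1}\big\|_{L^{5/4}_\theta}\|f^k\|_{L^{10}_\theta}^2
 \lesssim\Big(\frac k\rho\Big)^{4/5}\|f^k\|_{L^2_\theta}^2 .
\]
By Young's inequality, for every mode $m$ in the block,
\[
 \Big(\frac k\rho\Big)^{4/5}\lesssim\Big(\frac kh\Big)^{4/5}|E_m|^{-3/5}\Big(\frac{m^2}{\rho^2}+|E_m|\Big).
\]
The factor in front of the last bracket is $O((k/h)^{1/5})$ for $k\ge2$. For $k=1$ it is $O(r^{-1.2+1.14})$ by (N). The square roots of these factors have a bounded sum over the blocks. The triangle inequality in $L^2(\langle x-y\rangle^{-1}dx)$ completes the proof. \qed

\end{document}
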